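\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\subjclass[2020]{11F66, 11M26, 11M41, 11N05}
\keywords{Primes in short intervals, automorphic $L$-functions, log-free zero density estimates}
\title[Hecke eigenvalues at primes in short intervals]{Hecke eigenvalues at primes in short intervals without a zero-free hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

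\begin{abstract}
Cancellation among the Hecke eigenvalues of a $\GL_2$ cusp form at the primes in $[x,x+x^{3/5+\varepsilon}]$ is known under the assumption of a Vinogradov--Korobov zero-free region. We prove unconditionally that almost every cusp form of conductor at most $Q$ exhibits cancellation in all such intervals, simultaneously for $Q^{B}\le x\le\exp\exp(Q^{3-\varepsilon})$. For a single form we find the exact condition on the zeros under which cancellation holds as $x\to\infty$, and deduce that cancellation in almost all intervals of length $x^{0.99}$ forces cancellation in all intervals of length $x^{3/5+\varepsilon}$. The results extend to $\GL_m$ for $m\ge3$, with $1-1/m$ in place of $3/5$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hoheisel's method for counting primes in an interval $[x,x+x^\theta]$ has two inputs. A zero density estimate determines the exponent $\theta$, and a zero-free region wider than that of de la Vall\'ee Poussin disposes of the zeros nearest to the line $\Real s=1$. For automorphic $L$-functions of degree at least $2$, the first input is available and the second, in general, is not.

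Fix $m\ge2$. Let $\FF_m$ be the set of cuspidal automorphic representations $\pi$ of $\GL_m(\AAA_\QQ)$ whose central character is unitary and trivial on the positive reals. Let $\FF_m(Q)$ consist of those of analytic conductor at most $Q$. We write $N_\pi(\sigma,T)$ for the number of zeros $\rho=\beta+i\gamma$ of $L(s,\pi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$, and we put
\[ -\frac{L'}{L}(s,\pi)=\sum_{n\ge1}\frac{\Lambda_\pi(n)}{n^s},\qquad S_\pi(x,h):=\sum_{x<n\le x+h}\Lambda_\pi(n). \]
For $m=2$ and $h\le x$, the Kim--Sarnak bound \cite[Appendix~2]{Kim} gives
\begin{equation}\label{primesonly}
S_\pi(x,h)=\sum_{x<p\le x+h}\lambda_\pi(p)\log p+O\bigl((1+hx^{-1/2})x^{1/8}\bigr).
\end{equation}

Building on the work of Guth and Maynard \cite{GM}, Cossaboom \cite{Cos} recently proved that $N_\pi(\sigma,T)\ll_\pi T^{\frac52(1-\sigma)+o(1)}$ for $\pi\in\FF_2$. She deduced that $S_\pi(x,h)=o(h)$ for $h\ge x^{3/5+\varepsilon}$, provided that $L(s,\pi)$ has a Vinogradov--Korobov zero-free region. This hypothesis is known for dihedral forms. It is open for every elliptic curve without complex multiplication, and the zero-free half-planes recently announced in degree $1$ \cite{OAI} have no known counterpart for such forms; see \cite{Sono}.

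We study what can be proved with no hypothesis. Throughout, set
\[ A_m:=\max(m,5/2),\qquad \theta_m:=1-1/A_m, \]
so that $\theta_2=3/5$ and $\theta_m=1-1/m$ for $m\ge3$, and let $0<\varepsilon<1/A_m$.

\begin{thm}\label{family}
Let $0<a\le1$. There are $B,c>0$, depending only on $m,\varepsilon,a$, with the following property. For any $Q,J\ge3$, all but $O(JQ^a)$ of the $\pi\in\FF_m(Q)$ satisfy both of the following.
\begin{enumerate}
\item[(a)] $L(s,\pi)$ has no zero with $\beta\ge1-\dfrac{c\log Q}{\log(Q(|\gamma|+2))}$ and $|\gamma|\le\exp(e^J)$.
\item[(b)] We have $S_\pi(x,h)\ll hQ^{-c}$ for all $Q^B\le x\le\exp(e^J)$ and all $x^{\theta_m+\varepsilon}\le h\le x$.
\end{enumerate}
\end{thm}

We have $|\FF_m(Q)|\gg Q^{m+1}$ for large $Q$ by \cite{BM}. Taking $J=Q^{m+1-2a}$, we obtain cancellation for almost every $\pi$, in every short interval, until $x$ is doubly exponential in $Q$. The exceptional set is also small enough for thin families. For instance, the quadratic twists of an elliptic curve by $|d|\le D$ have conductor $O(D^2)$, and each representation arises from $O(1)$ values of $d$. Theorem~\ref{family} and \eqref{primesonly} therefore give the following.

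\begin{cor}\label{curves}
Let $E/\QQ$ be any elliptic curve and let $0<a<1/3$. There are $B,c>0$ such that, for all but $O_E(D^{1-a})$ fundamental discriminants $|d|\le D$,
\[ \sum_{x<p\le x+h}\Bigl(\frac dp\Bigr)\frac{a_E(p)}{\sqrt p}\log p\ll_E hD^{-c} \]
for all $D^B\le x\le\exp\exp(D^{1-3a})$ and all $x^{3/5+\varepsilon}\le h\le x$.
\end{cor}

There is also an unconditional statement in which the form is fixed and $x$ is unbounded.

\begin{thm}\label{finite}
Let $0<\xi<1$. For all but finitely many $\pi\in\FF_m$, the set of positive integers $j$ such that
\[ |S_\pi(x,h)|\le\xi h\quad\text{for all } \exp(2^{j-1})\le x\le\exp(2^j)\text{ and all }x^{\theta_m+\varepsilon}\le h\le x \]
has upper density at least $1-\xi$. The number of exceptions is $O(\xi^{-C})$, with $C=C(m,\varepsilon)$.
\end{thm}

One would like to have $S_\pi(x,h)=o(h)$ for every $\pi$. We do not prove this. The next theorem identifies exactly what is missing.

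\begin{thm}\label{equiv}
For $\pi\in\FF_m$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each $C>0$, only finitely many nontrivial zeros of $L(s,\pi)$ have $\beta\ge1-C/\log(|\gamma|+2)$.
\item[(ii)] For each $\varepsilon>0$, we have $S_\pi(x,h)=o(h)$ as $x\to\infty$, uniformly for $x^{\theta_m+\varepsilon}\le h\le x$.
\item[(iii)] For some $0<\theta<1$, we have $\int_X^{2X}|S_\pi(x,X^\theta)|\,dx=o(X^{1+\theta})$ as $X\to\infty$.
\end{enumerate}
\end{thm}

Thus any unbounded widening of the classical zero-free region suffices, and such a widening is necessary. Moreover, the weak statement (iii) upgrades itself to (ii).

All of these results rest on the following formula, which expresses $S_\pi(x,h)$, to any fixed accuracy, in terms of a bounded number of zeros.

\begin{thm}\label{model}
Let $0<a\le1$. There is $B=B(m,\varepsilon)$ such that the following holds. Let $\pi\in\FF_m(Q)$, $x\ge Q^B$ and $0\le\Delta\le\frac12\log x$. Let $\mathcal Z$ be the multiset of zeros of $L(s,\pi)$ with
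\[ \beta>1-\Delta/\log x,\qquad |\gamma|\le x^{1/A_m-\varepsilon/2}. \]
Then $|\mathcal Z|\ll Q^ae^{\Delta}$, and for $x^{\theta_m+\varepsilon}\le h\le x$ we have
\[ S_\pi(x,h)=-\sum_{\rho\in\mathcal Z}\frac{(x+h)^\rho-x^\rho}{\rho}+O\bigl(Q^ae^{-\varepsilon\Delta/2}h\bigr). \]
Both factors $Q^a$ may be omitted if $x\ge\exp(2A_mQ)$.
\end{thm}

The case $\Delta=0$ gives $S_\pi(x,h)\ll h$ for all large $x$, with a constant independent of $\pi$ and with no appeal to the Ramanujan conjecture. Under a Vinogradov--Korobov region, the choice $\Delta=(\log x)^{3/10}$ makes $\mathcal Z$ empty and recovers \cite[Corollary~1.3]{Cos}.

To prove Theorem~\ref{model}, we remove the factor $T^{o(1)}$ from the density estimates of Cossaboom (for $m=2$) and Heath-Brown \cite{HB} (whose method covers $m\ge3$), at an arbitrarily small cost in the exponent.

\begin{thm}\label{logfree}
Let $0<a\le1$. There is $B=B(m,\varepsilon)$ such that
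\[ N_\pi(\sigma,T)\ll Q^a\,T^{(A_m+\varepsilon)(1-\sigma)} \]
for $\pi\in\FF_m(Q)$, $T\ge Q^B$ and $\frac12\le\sigma\le1$. The factor $Q^a$ may be omitted if also $T\ge e^Q$.
\end{thm}

The use of log-free estimates to compensate for a narrow zero-free region goes back to Linnik and Gallagher \cite{Gal}. In the automorphic setting it was proposed by Moreno \cite{Mor} and carried out, in various forms, in \cite{AT,HuT,LOT,Mot,ST}. Those papers treat intervals of length $x^{1-\delta}$ with $\delta$ small. Log-free estimates for families were proved by Kowalski and Michel \cite{KM} and, for all of $\FF_m(Q)$, by Thorner and Zaman \cite{TZ}. The latter estimate is an essential input to Theorems~\ref{family} and~\ref{finite}.

Our proof of Theorem~\ref{logfree} combines several known devices: sieve-weighted zero detection as in the work of Selberg, Jutila \cite{Jut} and Graham \cite{Gra}, the smooth sieve weights of \cite[Appendix~D]{GT}, and the use by Hal\'asz and Tur\'an \cite{HT} of bounds for $\zeta(s)$ near $\Real s=1$. The implication (iii)$\Rightarrow$(i) is in the spirit of Tur\'an's converse theorems \cite{Tur}, although we use compactness in place of power sums.

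Section~\ref{overview} outlines the argument, and Section~\ref{automorphic} collects the automorphic input. We set up zero detection in Section~\ref{framework} and prove Theorem~\ref{logfree} in Section~\ref{estimates}. Theorem~\ref{model} is proved in Section~\ref{modelproof}, Theorems~\ref{family} and~\ref{finite} in Section~\ref{familyproof}, and Theorem~\ref{equiv} in Section~\ref{equivproof}. Section~\ref{limits} discusses the limits of the method.

\subsubsection*{Notation}
Implied constants may depend on $m$, $\varepsilon$, $a$ and an auxiliary parameter $\eta$. They do not depend on $\pi$, except in Section~\ref{equivproof}. We write $n\sim N$ for $N<n\le2N$. The notation $U\lessapprox V$ means that for each $\xi>0$ we have $U\ll_\xi Q^{C}T^\xi V$ for some $C=C(m,\eta,\xi)$. Zeros are counted with multiplicity.

\section{Overview of the Argument}\label{overview}

A zero of height at most $x/h$ contributes about $hx^{\beta-1}$ to $S_\pi(x,h)$. If $1-\beta\asymp1/\log x$, this is comparable to $h$. The classical zero-free region allows such a zero as soon as its height is a small power of $x$. So a single zero can destroy cancellation, however strong the density estimate is.

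The first step is to show that nothing else can. Take $T$ slightly smaller than $x^{1/A_m}$. A log-free estimate with exponent $A_m+\varepsilon$ shows that there are $O(e^{(1-\varepsilon/2)k})$ zeros with $1-\beta\approx k/\log x$, and each contributes $O(he^{-k})$. The sum over $k>\Delta$ is then small. Here we need the sharp exponent and the absence of logarithms at the same time. Near $\sigma=1$ we obtain both by attaching two sieve weights to the detecting polynomial. After Cauchy--Schwarz, one weight accompanies $|\lambda_\pi(n)|^2$ and the other accompanies $n^{it}$. The first sum needs only a Chebyshev bound from Rankin--Selberg theory, and the second involves only $\zeta(s)$.

The second step uses the fact that the condition $1-\beta\le\Delta/\log x$ barely changes when $x$ is squared. The range $x\le\exp(e^J)$ therefore consists of only $O(J)$ distinct scales. At each scale, the estimate of Thorner and Zaman allows only $e^{O(\Delta)}$ forms to have a harmful zero, no matter how large the family is. Its exponent is large, but this costs nothing, since Theorem~\ref{model} has already dealt with all the other zeros.

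For the converse, we magnify the plane by a factor $\log|\gamma|$ around a sequence of harmful zeros. Under (iii), long prime sums twisted by $n^{-i\gamma}$ cancel, and the limit of $(L'/L)'$ is entire. On the other hand, the zeros give it a pole.

\section{Automorphic $L$-Functions}\label{automorphic}

\subsection{Standard estimates}
Let $\pi\in\FF_m(Q)$; see \cite[Chapter~5]{IK} for background. We write
\[ L(s,\pi)=\sum_{n\ge1}\frac{\lambda_\pi(n)}{n^s}=\prod_pL(s,\pi_p),\qquad L(s,\pi_p)=\prod_{j=1}^m(1-\alpha_j(p)p^{-s})^{-1}. \]
Then $\Lambda_\pi(p^k)=a_\pi(p^k)\log p$, where $a_\pi(p^k)=\sum_j\alpha_j(p)^k$. Let $q_\pi$ be the arithmetic conductor and $\kappa_j$ the archimedean parameters, so that $q_\pi\prod_j(3+|\kappa_j|)\le Q$. The function $L(s,\pi)$ is entire of order $1$, and it does not vanish for $\Real s\ge1$ \cite{JS}. By \cite{LRS,MS},
\begin{equation}\label{local}
|\alpha_j(p)|\le p^{\vartheta},\qquad\Real\kappa_j\ge-\vartheta,\qquad\vartheta:=\frac12-\frac1{m^2+1}.
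\end{equation}
For $m=2$ we have $|\alpha_j(p)|\le p^{7/64}$.

There are $O(\log(Q(|t|+2)))$ nontrivial zeros with $|\gamma-t|\le1$. We also need two estimates from \cite[Sections~2 and~3]{ST}, valid for $0<r\le1$:
\begin{gather}
\sum_{p\nmid q_\pi}\sum_{k\ge1}\frac{|a_\pi(p^k)|^2\log p}{p^{k(1+r)}}\ll\frac1r+\log Q,\label{cheb}\\
\#\{\rho:|\rho-1-it|\le r\}\ll1+r\log(Q(|t|+2)).\label{linnik}
\end{gather}
Finally, the convexity bound, and the approximate functional equation combined with the mean value theorem for Dirichlet polynomials, give for $\eta>0$ and $T\ge1$
\begin{equation}\label{convex}
L(\tfrac12+it,\pi)\ll Q^{O(1)}(1+|t|)^{m/4+\eta},\qquad\int_{-T}^T|L(\tfrac12+it,\pi)|^2\,dt\ll Q^{O(1)}T^{m/2+\eta}.
\end{equation}

\subsection{Coefficient moments}
Put $u_p:=\sum_{k\ge1}|\lambda_\pi(p^k)|^2p^{-k}$.

\begin{lem}\label{moments}
The following estimates hold.
\begin{enumerate}
\item[(a)] For $0<r\le1$, both $\sum_pu_pp^{-r}\log p$ and $\sum_n|\Lambda_\pi(n)|n^{-1-r}$ are $O(1/r+\log Q)$.
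\item[(b)] For every $a>0$ we have $\sum_{p\le Q}u_p\le a\log Q+O(1)$. For $y\ge Q$ we have $\sum_{y<p\le y^2}u_p\ll1$.
\item[(c)] Let $q=4$ if $m=2$, and $q=2$ otherwise. Then $\sum_n|\lambda_\pi(n)|^qn^{-1-\eta}\ll Q^{O(1)}$ for $0<\eta\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{local} we have $u_p\ll1$, and the ramified primes contribute $O(\log Q)$ to both sums in (a). For $p\nmid q_\pi$, Cauchy's identity gives $1+u_p\le\prod_{i,j}(1-\alpha_i(p)\overline{\alpha_j(p)}/p)^{-1}$. Hence
\[ u_p\ll\log(1+u_p)\le\sum_{k\ge1}\frac{|a_\pi(p^k)|^2}{kp^k}\ll\sum_{k\le m^2}\frac{|a_\pi(p^k)|^2}{p^k}+\frac1{p^2}. \]
The first bound in (a) follows from \eqref{cheb} with $r/m^2$ in place of $r$. The second follows from \eqref{cheb} and $|a_\pi|\le1+|a_\pi|^2$.

Taking $r=1/\log y$ in (a) gives $\sum_{p\le y^2}u_p\log p\ll\log y$ for $y\ge Q$. This proves the second claim in (b). It also gives $\sum_{p\le Q}u_p\ll P+\log Q/\log P$ for every $P\ge2$, and the first claim follows on choosing $P$ large in terms of $a$.

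For $q=2$, the sum in (c) is at most $\exp(\sum_pu_pp^{-\eta})\ll Q^{O(1)}$. Now let $m=2$. The Kim--Sarnak bound shows that the sum is $\ll\exp(\sum_p|\lambda_\pi(p)|^4p^{-1-\eta})$, and that the ramified primes contribute $O(\log Q)$ to the exponent. At the other primes, $|\lambda_\pi(p)|^2=1+\lambda_{\operatorname{Ad}\pi}(p)$. By \cite{GJ}, $\operatorname{Ad}\pi$ is an isobaric sum of unitary cuspidal representations of conductor $Q^{O(1)}$. We conclude by applying \eqref{cheb} to each of them; the corresponding bound in degree $1$ is trivial.
\end{proof}

\section{The zero detection framework}\label{framework}

Let $T\ge Q$ be large and put $\LL=\log T$. Fix a smooth function $f:\RR\to[0,1]$ which equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. For $D\ge2$, define
\[ \psi_D(d):=\mu(d)f\Bigl(\frac{\log d}{\log D}\Bigr),\qquad\Psi_D(n):=\sum_{d\mid n}\psi_D(d). \]
Then $\Psi_D(1)=1$, and $\Psi_D(n)=0$ for $1<n\le D$. Let $\mathcal E=Q^a$ if $T<e^Q$, and $\mathcal E=1$ otherwise.

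\begin{lem}\label{weights}
If $D\le T$ and $\log D\gg\LL$, then
\[ \sum_n\frac{\Psi_D(n)^2}{n^{1+1/\LL}}\ll1,\qquad\sum_n\frac{|\lambda_\pi(n)|^2\Psi_D(n)^2}{n^{1+1/\LL}}\ll\mathcal E. \]
\end{lem}

\begin{proof}
Since $e^uf(u)$ is a Schwartz function, we may write $f(u)=\int g(t)e^{-(1+it)u}\,dt$ with $g$ Schwartz. Summing over $d\mid n$ and applying Cauchy--Schwarz, we get
\[ \Psi_D(n)^2\ll\int|g(t)|\prod_{p\mid n}w_p\,dt,\qquad w_p:=|1-p^{-(1+it)/\log D}|^2\le\min\Bigl(4,\Bigl(\frac{v\log p}{\LL}\Bigr)^2\Bigr), \]
where $v=(1+|t|)\LL/\log D\asymp1+|t|$. By multiplicativity, the second sum in the lemma is
\[ \ll\int|g(t)|\exp\Bigl(\sum_pw_pu_pp^{-1/\LL}\Bigr)dt. \]
Split the primes $p>Q$ into the ranges $Q^{2^j}<p\le Q^{2^{j+1}}$, and put $x_j=2^j\log Q/\LL$. By Lemma~\ref{moments}(b), these primes contribute
\[ \ll\sum_{j\ge0}\min(1,v^2x_j^2)e^{-x_j}\ll1+\log v \]
to the exponent. By the same lemma, the primes $p\le Q$ contribute at most $a\log Q+O(1)$.

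Suppose that $T\ge e^Q$. If $v\le\sqrt Q$, then $w_p\le(\log Q)^2/Q$ for $p\le Q$, so these primes contribute $O(1)$. If $v>\sqrt Q$, they contribute $O(\log v)$. In all cases the exponential is $\ll\mathcal Ev^{O(1)}$, and the rapid decay of $g$ gives the second bound. The first is proved in the same way, with $u_p=1/(p-1)$ and $Q=3$.
\end{proof}

Fix $0<\eta<1/100$, and set
\[ X=T^\eta,\qquad D=T^{\eta/16},\qquad b_n=\lambda_\pi(n)\Psi_X(n)\Psi_D(n). \]
Comparing Euler products gives $\sum_nb_nn^{-s}=L(s,\pi)M(s)$, where
\[ M(s)=\sum_{d,e}\psi_X(d)\psi_D(e)\prod_{p\mid de}\bigl(1-L(s,\pi_p)^{-1}\bigr). \]
This is a Dirichlet polynomial. For $\Real s\ge\frac12$, each factor of the product has modulus at most $2^m$ by \eqref{local}, so that $M(s)\ll X^3$.

Let $T\le Y\le T^m$, and let $\rho$ be a zero with $\beta\ge3/5$ and $|\gamma|\le T$. We apply Mellin inversion and move to the critical line. The pole of the gamma function is cancelled by the zero, and so
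\begin{equation}\label{detect}
e^{-1/Y}+\sum_{n>X}\frac{b_n}{n^{\rho}}e^{-n/Y}=\frac1{2\pi i}\int_{(1/2-\beta)}L(\rho+w,\pi)M(\rho+w)\Gamma(w)Y^w\,dw=:I(\rho).
\end{equation}
The terms with $n>Y\LL^2$ are negligible. Hence $\rho$ satisfies at least one of
\[ \text{Type I:}\quad\Bigl|\sum_{X<n\le Y\LL^2}b_nn^{-\rho}e^{-n/Y}\Bigr|\ge\frac13,\qquad\qquad\text{Type II:}\quad|I(\rho)|\ge\frac13. \]
We use this dichotomy to prove two estimates.

\begin{prop}\label{nearone}
There are $\delta,B>0$, depending only on $m$ and $\eta$, such that
\[ N_\pi(\sigma,T)\ll\mathcal E\,T^{(m+43\eta)(1-\sigma)} \]
for $T\ge Q^B$ and $1-\delta\le\sigma\le1$.
\end{prop}

\begin{prop}\label{away}
For $T\ge Q$ and $\frac12\le\sigma\le1$, we have $N_\pi(\sigma,T)\lessapprox T^{A_m(1-\sigma)+7\eta}$.
\end{prop}

For fixed $\pi$, Proposition~\ref{away} is due to Cossaboom \cite{Cos} when $m=2$, and follows from the argument of Heath-Brown \cite{HB} when $m\ge3$. We include a proof because we need polynomial dependence on $Q$. It uses the following known large values estimates.

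\begin{prop}\label{LV}
Let $q\in\{2,4\}$ and $\sum_{n\sim N}|c_n|^q\le N$, where $2\le N\le T^{O(1)}$. Suppose that $|\sum_{n\sim N}c_nn^{it}|\ge V$ at $R$ points $t\in[-T,T]$ which are $1$-separated. Then
\begin{align}
R&\lessapprox N^2V^{-2}+TNV^{-2},\label{mvt}\\
R&\lessapprox N^2V^{-2}+TN^4V^{-6},\label{hux}\\
R&\lessapprox N^2V^{-2}+N^{18/5}V^{-4}+TN^{12/5}V^{-4}\qquad\text{if }q=4.\label{gm}
\end{align}
\end{prop}

Here \eqref{mvt} is the mean value theorem and \eqref{hux} is Huxley's estimate; see \cite[Chapter~9]{IK}. The bound \eqref{gm} is \cite[Theorem~1.2]{Cos}, which extends \cite[Theorem~1.1]{GM}.

\section{The zero detection estimates}\label{estimates}

\subsection{Proof of Proposition \ref{nearone}}
Fix a smooth function $W\ge0$ which is supported on $[\eta/2,m+1]$ and equals $1$ on $[\eta,m]$. Define
\[ K(s):=\sum_n\frac{\Psi_D(n)^2}{n^{1+s}}W\Bigl(\frac{\log n}{\LL}\Bigr). \]

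\begin{lem}\label{kernel}
There is $\kappa=\kappa(\eta)>0$ such that $K(s)\ll(1+\LL|\Ima s|)^{-2}+T^{-\kappa}$ for $0\le\Real s\le1$ and $|\Ima s|\le2T$.
\end{lem}

\begin{proof}
The Lindel\"of exponent of $\zeta$ on the line $\Real s=1-\nu$ is $o(\nu)$ as $\nu\to0$ \cite[Chapter~V]{Tit}. Hence we may fix $0<\nu<\frac12$ such that $\zeta(1-\nu+it)\ll(1+|t|)^{\eta\nu/8}$.

Put $\widehat W(w)=\int W(u)e^{uw}\,du$. Integration by parts gives
\[ \widehat W(w)\ll e^{\eta\Real w/2}(1+|w|)^{-2}\qquad(\Real w\le0). \]
For $k\le D^4=T^{\eta/4}$, Mellin inversion gives
\[ \sum_{k\mid n}\frac{W(\log n/\LL)}{n^{1+s}}=\frac{\LL}{2\pi i}\int_{(1)}\widehat W(\LL z)\frac{\zeta(1+s+z)}{k^{1+s+z}}\,dz. \]
Move the contour to $\Real(s+z)=-\nu$. The residue is $\LL\widehat W(-\LL s)/k$, and the new integral is
\[ \ll k^{-1}T^{\eta\nu/4-\eta\nu/2+\eta\nu/8}=k^{-1}T^{-\eta\nu/8}. \]
We take $k=[d,e]$ and sum against $\psi_D(d)\psi_D(e)$. Since $\sum_{d,e\le D^2}[d,e]^{-1}\ll\LL^3$, we obtain
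\[ K(s)=G\,\widehat W(-\LL s)+O(T^{-\eta\nu/9}),\qquad G:=\LL\sum_{d,e}\frac{\psi_D(d)\psi_D(e)}{[d,e]}. \]
Now $K(0)\ll1$ by Lemma~\ref{weights}, and $\widehat W(0)\ge1$. Therefore $G\ll1$, and the lemma follows.
\end{proof}

Take $Y=T^{m/2+20\eta}$ and $Z=T^{m/2+21\eta}$, so that $Y\LL^2\le Z\le T^m$. Put $\delta=\min(\eta/m,\kappa/(8m))$. If $\beta\ge1-\delta$ and $B$ is large, then \eqref{convex} gives
\[ I(\rho)\ll Q^{O(1)}T^{m/4+\eta}X^3Y^{\delta-1/2}\ll T^{-5\eta+m\delta}\le T^{-4\eta}. \]
So every zero counted by $N_\pi(\sigma,T)$ is of Type I.

Among these zeros, choose a maximal set $\rho_1,\dots,\rho_R$ whose ordinates are $1/\LL$-separated. By \eqref{linnik},
\begin{equation}\label{thin}
N_\pi(\sigma,T)\ll(1+(1-\sigma)\LL)R\ll T^{\eta(1-\sigma)}R.
\end{equation}
For suitable complex numbers $c_j$ of modulus $1$, we have
\[ \frac R3\le\sum_{X<n\le Z}|\lambda_\pi(n)\Psi_X(n)|\,n^{1/2-\sigma}\cdot\frac{|\Psi_D(n)|}{n^{1/2}}\Bigl|\sum_{j\le R}c_jn^{\sigma-\rho_j}\Bigr|. \]
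We apply Cauchy--Schwarz and insert the majorant $W$ in the second factor. Lemmas~\ref{weights} and~\ref{kernel} then give
\[ R^2\ll\Bigl(\sum_{n\le Z}|\lambda_\pi(n)|^2\Psi_X(n)^2n^{1-2\sigma}\Bigr)\sum_{i,j\le R}|K(\rho_i+\overline{\rho_j}-2\sigma)|\ll\mathcal EZ^{2(1-\sigma)}(R+R^2T^{-\kappa}). \]
For large $B$ we have $\mathcal EZ^{2(1-\sigma)}\le T^{1/B+2m\delta}\le T^{\kappa/2}$, so the last term can be absorbed into the left side. Thus $R\ll\mathcal EZ^{2(1-\sigma)}$, and \eqref{thin} completes the proof. \qed

\subsection{Proof of Proposition \ref{away}}
Write $A=A_m$. If $\sigma\le3/5$, the bound $N_\pi(\sigma,T)\ll T\LL$ suffices. Let $\sigma\ge3/5$ and take $Y=T^{A/2}$. At the cost of a factor $O(\LL^3)$, we may count only zeros whose ordinates are $3\LL^2$-separated.

For a Type II zero, the part of $I(\rho)$ with $|\Ima w|>\LL^2$ is negligible. Cauchy--Schwarz gives
\[ 1\ll X^6Y^{1-2\sigma}\int_{|t-\gamma|\le\LL^2}|L(\tfrac12+it,\pi)|^2\,dt. \]
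By \eqref{convex}, the number of such zeros is $\lessapprox T^{m/2+7\eta}Y^{1-2\sigma}\le T^{A(1-\sigma)+7\eta}$.

Now consider the Type I zeros. There is a dyadic block $n\sim N_0$, with $X\le N_0\le Y\LL^2$, whose contribution to the Type I sum is $\gg1/\LL$ for a proportion $\gg1/\LL$ of them. Raise this block to the least power $k$ such that $N_0^k\ge Y^{1/2}$, so that $k\ll1$, and split dyadically again. We obtain a length $N$ with
\[ T^{A/4}\le N\ll T^{A/2}\LL^2 \]
and coefficients $d_n$ such that $|\sum_{n\sim N}d_nn^{-\rho}|\gg\LL^{-k}$ for a proportion $\gg1/\LL$ of the zeros. By H\"older's inequality, the divisor bound and Lemma~\ref{moments}(c), we have $\sum_{n\sim N}|d_n|^q\lessapprox N$, with $q$ as in that lemma.

To remove the dependence on $\beta$, expand
\[ n^{-\beta}=N^{-\beta}\sum_{j\ge0}\frac{(-\beta)^j(\log(n/N))^j}{j!}. \]
The terms with $j>\LL$ are negligible. So for each of our zeros there is $j\le\LL$ such that
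\[ \Bigl|\sum_{n\sim N}d_n(\log(n/N))^jn^{-i\gamma}\Bigr|\gg N^\sigma\LL^{-k}. \]
Fix the most popular $j$ and normalize the coefficients. Then Proposition~\ref{LV} applies with $V\gtrapprox N^\sigma$.

The common term satisfies $N^{2-2\sigma}\lessapprox T^{A(1-\sigma)}$. Since $N\ge T^{A/4}$, we also have
\begin{align*}
TN^{1-2\sigma}&\le T^{A(1-\sigma)}&&\text{if }A(3-2\sigma)\ge4,\\
TN^{4-6\sigma}&\le T^{A(1-\sigma)}&&\text{if }A\sigma\ge2\text{ and }\sigma\ge2/3.
\end{align*}
For $m\ge3$, we therefore use \eqref{mvt} when $\sigma\le3/4$ and \eqref{hux} when $\sigma\ge3/4$. For $m=2$, we use \eqref{hux} when $\sigma\ge4/5$.

There remains the case $m=2$ and $3/5\le\sigma\le4/5$. If $N\ge T^{5/6}$, then $TN^{1-2\sigma}\le T^{11/6-5\sigma/3}\le T^{\frac52(1-\sigma)}$, and we use \eqref{mvt}. If $T^{5/8}\le N\le T^{5/6}$, then
\[ N^{18/5-4\sigma}\le T^{3-10\sigma/3}\le T^{\frac52(1-\sigma)},\qquad TN^{12/5-4\sigma}\le T^{\frac52(1-\sigma)}, \]
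and we use \eqref{gm}. \qed

\subsection{Proof of Theorem \ref{logfree}}
Proposition~\ref{nearone} with $\eta=\varepsilon/100$ gives the theorem for $\sigma\ge1-\delta$. For $\sigma\le1-\delta$, apply Proposition~\ref{away} with $\eta=\varepsilon\delta/100$. If $B$ is large, the resulting bound is $\ll T^{A_m(1-\sigma)+\varepsilon\delta}\le T^{(A_m+\varepsilon)(1-\sigma)}$. \qed

\section{Proof of Theorem \ref{model}}\label{modelproof}

Write $A=A_m$ and $T_0=x^{1/A-\varepsilon/2}$, so that $T_0\ge x^{1/(2A)}$. Let $\mathcal E$ be defined with $T=T_0$. Since $(A+\varepsilon)(1/A-\varepsilon/2)\le1-\varepsilon/2$, Theorem~\ref{logfree} gives
\begin{equation}\label{T0}
N_\pi(\sigma,T_0)\ll\mathcal E\,x^{(1-\varepsilon/2)(1-\sigma)}\qquad(\tfrac12\le\sigma\le1).
\end{equation}
This proves the bound for $|\mathcal Z|$. Since $e^{-\varepsilon\Delta/2}\ge x^{-\varepsilon/4}$, any error of size $O(x^{\theta_m+3\varepsilon/4})$ is acceptable in what follows.

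Let $y=x^{1/10}$. Choose a smooth function $0\le\phi\le1$ which equals $1$ on $[x,x+h]$, is supported on $[x-y,x+h+y]$, and satisfies $\phi^{(j)}\ll_jy^{-j}$. For $-\frac12\le\Real s\le1$, its Mellin transform satisfies
\begin{equation}\label{mellin}
\widetilde\phi(s)\ll x^{\Real s}\min\Bigl(\frac hx,\ \frac1{|s|},\ \frac{x^9}{|s|^{11}}\Bigr).
\end{equation}
By \eqref{local}, $S_\pi(x,h)$ differs from $\sum_n\Lambda_\pi(n)\phi(n)$ by $O(x^{3/5})$.

Write the latter sum as a Mellin integral. Move the contour to a line $\Real s=\sigma_0\in[-\frac12,-\frac14]$ at distance $\gg1$ from the trivial zeros. On this line $L'/L\ll\log(Q(|s|+2))$ by \cite[Proposition~5.7]{IK}. We cross $O(1)$ trivial zeros, all with real part less than $\frac12$. By \eqref{mellin}, the nontrivial zeros with $\beta\le\frac12$ or $|\gamma|>x$ contribute $O(x^{1/2}\log^2x)$. Hence
\[ S_\pi(x,h)=-\sum_{\beta>1/2,\ |\gamma|\le x}\widetilde\phi(\rho)+O(x^{3/5}). \]
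We divide the remaining zeros into three classes.

First, let $T_0\le U\le x$. The zeros with $U<|\gamma|\le2U$ contribute
\[ \ll(\log x)\max_{1/2\le\sigma\le1}x^\sigma U^{-1}N_\pi(\sigma,2U). \]
If $\sigma\le\theta_m$, the expression in the maximum is $\ll x^{\theta_m}\log x$. If $\sigma>\theta_m$, then $A(1-\sigma)<1$. Theorem~\ref{logfree}, with $\varepsilon/10$ in place of $\varepsilon$, then bounds the expression by
\[ x^{\sigma+\varepsilon/5}U^{A(1-\sigma)-1}\le x^{\sigma+\varepsilon/5}T_0^{A(1-\sigma)-1}\le x^{1+\varepsilon/5}/T_0=x^{\theta_m+7\varepsilon/10}, \]
provided that $B$ is large. The sum over dyadic $U$ is acceptable.

Next, consider the zeros with $|\gamma|\le T_0$ that do not lie in $\mathcal Z$. Group them according to the integer $k\ge0$ for which $\Delta+k\le(1-\beta)\log x<\Delta+k+1$. By \eqref{T0} and \eqref{mellin}, they contribute
\[ \ll h\sum_{k\ge0}e^{-\Delta-k}\,\mathcal E\,e^{(1-\varepsilon/2)(\Delta+k+1)}\ll\mathcal Ee^{-\varepsilon\Delta/2}h. \]

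Finally, for $\rho\in\mathcal Z$ we have
\[ \widetilde\phi(\rho)=\frac{(x+h)^\rho-x^\rho}{\rho}+O(yx^{\beta-1}). \]
The preceding calculation with $\Delta=0$ shows that these errors total $O(y\mathcal E)$, which is acceptable. Since $\mathcal E=1$ when $x\ge\exp(2AQ)$, the theorem follows. \qed

\section{Proof of Theorems \ref{family} and \ref{finite}}\label{familyproof}

Thorner and Zaman \cite{TZ} proved unconditionally that there is a constant $c_m\ge1$ such that
\begin{equation}\label{TZ}
\sum_{\pi\in\FF_m(Q)}N_\pi(\sigma,T)\ll(QT)^{c_m(1-\sigma)}\qquad(Q,T\ge1,\ \tfrac12\le\sigma\le1).
\end{equation}
Say that $\pi$ is \emph{$(\Delta,T)$-exceptional} if $N_\pi(1-\Delta/\log T,T)\ge1$. For $0\le\Delta\le\frac12\log T$, it follows from \eqref{TZ} that
\begin{equation}\label{few}
\#\{\pi\in\FF_m(T):\pi\text{ is $(\Delta,T)$-exceptional}\}\ll e^{2c_m\Delta}.
\end{equation}
If $\pi$ is not $(2\Delta,T)$-exceptional, then the multiset $\mathcal Z$ in Theorem~\ref{model} is empty for all $T^{1/2}\le x\le T$.

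\begin{proof}[Proof of Theorem \ref{family}]
Let $\Delta=a\log Q/(4c_m)$, and let $T_j=Q^{2^j}$ for $0\le j\le\lceil2J\rceil$. The last of these exceeds $\exp(e^J)$. By \eqref{few}, there are $O(JQ^a)$ representations $\pi\in\FF_m(Q)$ which are $(2\Delta,T_j)$-exceptional for some $j$. Let $\pi$ be any other element of $\FF_m(Q)$.

Given a zero with $|\gamma|\le\exp(e^J)$, take the least $j$ with $T_j\ge|\gamma|$. Then $\log T_j\le2\log(Q(|\gamma|+2))$, and so
\[ 1-\beta>\frac{2\Delta}{\log T_j}\ge\frac{\Delta}{\log(Q(|\gamma|+2))}. \]
This proves (a).

Each $x\in[Q^B,\exp(e^J)]$ lies in some interval $[T_j^{1/2},T_j]$, so $\mathcal Z$ is empty. Put $c=\varepsilon a/(16c_m)$. Theorem~\ref{model}, with $c$ in place of $a$, gives
\[ S_\pi(x,h)\ll Q^ce^{-\varepsilon\Delta/2}h=Q^{-c}h. \]
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Once $x$ is large in terms of $\pi$, the error term in Theorem~\ref{model} is at most $C_0e^{-\varepsilon\Delta/2}h$, where $C_0\ge1$ does not depend on $\pi$. Define $\Delta$ by $C_0e^{-\varepsilon\Delta/2}=\xi$, and put $T_j=\exp(2^j)$.

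Let $\mathcal S$ be any finite set of representations for which the conclusion fails. For each $\pi\in\mathcal S$, the set of $j$ such that $\pi$ is $(2\Delta,T_j)$-exceptional then has lower density at least $\xi$. For all large $j$ we have $\mathcal S\subset\FF_m(T_j)$. Averaging \eqref{few} over $j$ therefore gives
\[ \xi|\mathcal S|\ll e^{4c_m\Delta}\ll\xi^{-8c_m/\varepsilon}. \]
Since $\mathcal S$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{equiv}}\label{equivproof}

In this section $\pi$ is fixed, and implied constants may depend on it.

Assume (i) and fix $\Delta$. For large $x$, every $\rho\in\mathcal Z$ satisfies $\beta\ge1-\Delta/\log(|\gamma|+2)$, and so belongs to a fixed finite set. Each zero in that set has $\beta<1$, so $\mathcal Z$ is empty once $x$ is large enough. Theorem~\ref{model} gives $S_\pi(x,h)\ll e^{-\varepsilon\Delta/2}h$, and (ii) follows on letting $\Delta\to\infty$. Clearly (ii) implies (iii), with any $\theta\in(\theta_m,1)$.

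For the remaining implication we need a lemma.

\begin{lem}\label{twist}
If \textup{(iii)} holds, then $\sum_{X<n\le X'}\Lambda_\pi(n)n^{-it}=o(X)$ as $X\to\infty$, uniformly for $X\le X'\le2X$ and $|t|\le X^{(1-\theta)/2}$.
\end{lem}

\begin{proof}
Put $H=X^\theta$. By (iii),
\[ \frac1H\int_X^{X'}x^{-it}S_\pi(x,H)\,dx=o(X). \]
On the left side, the weight of $\Lambda_\pi(n)$ is $n^{-it}+O(|t|H/X)$ if $X+H\le n\le X'$. It is $O(1)$ on two further intervals of length $H$, and zero elsewhere. By \eqref{local} and \eqref{cheb}, we have $\sum_{n\le3X}|\Lambda_\pi(n)|^2\ll X\log^2X$. Cauchy--Schwarz now shows that the left side differs from the sum in the lemma by
\[ O\bigl((|t|H+\sqrt{HX})\log X\bigr)=o(X).\qedhere \]
\end{proof}

Suppose that (iii) holds and (i) fails. Then there are $C>0$ and zeros $\beta_k+i\gamma_k$ such that $|\gamma_k|\to\infty$ and $(1-\beta_k)\LL_k\le C$, where $\LL_k=\log|\gamma_k|$. Define
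\[ F_k(z):=\frac1{\LL_k^2}\Bigl(\frac{L'}{L}\Bigr)'\Bigl(1+i\gamma_k+\frac z{\LL_k},\pi\Bigr). \]
We compute a subsequential limit of $F_k$ on $\Real z>0$ in two ways.

Since $L(s,\pi)$ is entire of order $1$, its Hadamard product gives
\[ F_k(z)=-\sum_\rho\frac1{(z-z_{\rho,k})^2},\qquad z_{\rho,k}:=(\rho-1-i\gamma_k)\LL_k, \]
where $\rho$ runs over all zeros, including the trivial ones. The points $z_{\rho,k}$ lie in $\Real z\le0$. Uniformly in $k$, the number of them with $|z_{\rho,k}|\le r$ is $O((1+r)\log(2+r))$. This follows from \eqref{linnik} when $r\le\LL_k$, and from the count in unit strips when $r>\LL_k$.

After passing to a subsequence, the multisets $\{z_{\rho,k}\}$ therefore converge locally to a multiset $\{z_j\}$ obeying the same counting bound. It contains a point of $[-C,0]$, so it is nonempty. The counting bound controls the tails of the series uniformly. Hence, for $\Real z>0$,
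\[ F_k(z)\to G(z):=-\sum_j\frac1{(z-z_j)^2}. \]
The function $G$ is meromorphic on $\CC$ and has at least one pole.

On the other hand, for $\Real z>0$ we have
\[ F_k(z)=\frac1{\LL_k^2}\sum_n\frac{\Lambda_\pi(n)\log n}{n^{1+i\gamma_k+z/\LL_k}}. \]
Put $U=2/(1-\theta)$, and let $P_k(z)$ be the contribution of the terms with $n\le|\gamma_k|^U$. This function is entire, and Lemma~\ref{moments}(a) gives $P_k(z)\ll U^2e^{U|z|}$. By Montel's theorem, a subsequence of the $P_k$ converges to an entire function $P$.

Split the remaining terms into the dyadic blocks $n\sim2^j|\gamma_k|^U$ with $j\ge0$. Lemma~\ref{twist} applies to each block with $t=\gamma_k$. For fixed $z$ with $\Real z>0$, partial summation gives
\[ |F_k(z)-P_k(z)|\le\frac{o(1)}{\LL_k^2}\sum_{j\ge0}(j+U\LL_k)\,2^{-j\Real z/\LL_k}=o(1)\qquad(k\to\infty). \]
Thus $G=P$ on $\Real z>0$, and hence everywhere. This is impossible, because $G$ has a pole and $P$ is entire. \qed

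\section{Remarks on the remaining zeros}\label{limits}

By Theorem~\ref{equiv}, cancellation for a given $\pi$ can fail only if there is an infinite sequence of zeros with $(1-\beta)\log|\gamma|$ bounded. By \eqref{few}, each range of heights $[T,T^2]$ contains only boundedly many such zeros, even when all forms of conductor at most $T$ are taken together. Counting alone cannot exclude them, since each form might have its own sparse sequence of bad ranges. This is why Theorem~\ref{family} has an upper limit on $x$.

Nor can the Euler product exclude them by itself. Diamond, Montgomery and Vorhauer \cite{DMV} constructed Beurling zeta functions with infinitely many zeros at the edge of a classical zero-free region. A proof of (i) for every $\pi$ will need further arithmetic input.

\end{document}
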